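\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\textit{#1. }}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\leaf}{leaf}
\DeclareMathOperator{\key}{key}

\title{Parallel Minimum Cuts from Random Greedy Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anderson and Blelloch [SPAA'21] that a
minimum cut of a weighted graph can be found with high probability in
$O(m\log^2 n)$ work and $O(\log^3 n)$ depth. The proof also lowers the depth to
$O(\log^2 n)$. Its only subroutines are sorting, prefix sums, basic operations
on static trees, and minimum spanning trees.

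There are two components. The first produces the tree packing by computing
$O(\log n)$ successive minimum spanning trees under random keys. It needs no
approximate minimum cut, no skeleton, and no sampling or packing theorem, and
its analysis is one linear recurrence. The second finds a minimum
$2$-respecting cut by a single deterministic recursion on arrays, which handles
all pairs of tree edges alike and uses no dynamic or compressed trees.
\end{abstract}

\section{Introduction}

A cut of an undirected weighted graph $G=(V,E)$ is a nonempty proper subset of
$V$, and its weight is the total weight of the edges with exactly one endpoint
in it. The minimum cut problem asks for a cut of least weight. A cut
\emph{$2$-respects} a spanning tree if at most two edges of the tree cross it.
For a graph with $n$ vertices and $m$ edges, Karger~\cite{Karger00} solved the
problem in $O(m\log^3 n)$ time by generating $O(\log n)$ spanning trees, one of
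which a minimum cut is likely to $2$-respect, and searching the $2$-respecting
cuts of each. Bhardwaj, Lovett, and Sandlund~\cite{BLS20} simplified the search
while keeping this bound, and Gawrychowski, Mozes, and Weimann~\cite{GMW20}
reduced the time to $O(m\log^2 n)$. Gholami and Hajiaghayi~\cite{GH26} have
recently announced faster sequential algorithms, which build on sparse
certificates, sparsification, and recursion on contracted graphs.

In the parallel setting, Geissmann and Gianinazzi~\cite{GG18} obtained
$O(m\log^4 n)$ work and $O(\log^3 n)$ depth. Anderson and Blelloch~\cite{AB21}
reduced the work to $O(m\log^2 n)$ at the same depth. Independently,
L\'opez-Mart\'inez, Mukhopadhyay, and Nanongkai~\cite{LMN21} obtained, also at
that depth, a work bound that is better on dense graphs and worse on sparse
ones. We reprove the theorem of Anderson and Blelloch, with a logarithmic factor
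to spare in the depth.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that returns a minimum cut of a weighted graph
with high probability, using $O(m\log^2 n)$ work and $O(\log^2 n)$ depth.
\end{theorem}

\noindent We keep Karger's two steps and replace the implementation of both.
In~\cite{AB21}, generating the trees takes a $\log n$-approximate minimum cut, a
rescaling of the weights, binomial sampling of skeletons, sparse certificates, a
parallel version of Matula's approximation algorithm, and finally
$O(\log^2 n)$ rounds of fractional packing. All but the last of these serve to
find the right sampling rate and to sample at it. We avoid choosing a rate.
Copies of each edge arrive at random, at a speed proportional to its weight, and
each copy joins the first forest in which it closes no cycle. The minimum cut
value then appears only in the analysis (Section~\ref{sec:packing}).

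\begin{theorem}\label{thm:packing}
In $O(m\log^2 n)$ work and $O(\log^2 n)$ depth, one can generate $O(\log n)$
spanning trees such that any fixed minimum cut $2$-respects one of them with
high probability.
\end{theorem}

\noindent The search in~\cite{AB21} has two cases. Nested tree edges are handled
by batched updates and queries on rake-compress trees. Other pairs are reduced
to bipartite problems, which are solved by repeatedly building compressed path
trees. We express both cases as one minimization problem on a static tree
(Section~\ref{sec:respect}), and solve that problem with prefix sums
(Section~\ref{sec:batch}).

\begin{theorem}\label{thm:respect}
Given a spanning tree $T$ of $G$, a lightest cut that $2$-respects $T$ can be
found deterministically in $O(m\log n)$ work and $O(\log^2 n)$ depth.
\end{theorem}

\myparagraph{Sources of the ideas}
The forest process is not new. Janson and Sorkin~\cite{JS19} study it on the
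complete graph with Poisson arrivals, identify it with successive minimum
spanning trees, and bound their cost by tracking prefix sums of the forest
sizes. We track the same prefix sums in an arbitrary weighted graph. Karger's
sampling theorem for matroid bases~\cite{Karger98} rests on a related greedy
argument about expected rank deficits. In a fixed edge order, successive forests
are the sparse certificates of Nagamochi and Ibaraki~\cite{NI92}. Our first tree
is that of the contraction algorithm~\cite{KS96}, and the whole sequence is a
randomized form of greedy tree packing~\cite{TK00}. What we add is the
observation that $O(\log n)$ of these trees already suffice for minimum cut,
whatever the weights.

In the search, the balanced decomposition is a top-down form of tree
contraction~\cite{Brent74,MR85}, and the three numbers kept for each piece are
essentially those kept for a cluster in~\cite{AB21}. The saving that comes from
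identifying subtrees with the same relevant endpoints is the one behind the
induced trees of~\cite{GMW20} and the folklore technique of merging segment
trees. Here it amounts to deleting adjacent duplicates from an array, with
indices passed down as in range counting~\cite{Chazelle88}.

\section{Preliminaries}\label{sec:prelims}

\myparagraph{Model of computation}
As in~\cite{AB21}, we measure work (the number of operations) and depth (the
longest chain of dependent operations), and a PRAM step has constant depth.
Allowing only binary forks multiplies the depth by at most $O(\log n)$, so the
bound $O(\log^3 n)$ holds under that convention too. Arithmetic on weights and
on $O(\log n)$-bit integers takes constant time. No bound on the ratio between
weights is assumed.

\myparagraph{Randomness}
Each random bit costs one operation. \emph{With high probability} means with
failure probability $O(n^{-\gamma})$, for a constant $\gamma\ge1$ chosen in
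advance. Our work and depth bounds hold in the worst case.

\myparagraph{Notation}
We may merge parallel edges and delete those of weight zero, and a disconnected
graph has a cut of weight zero. So we assume that $G$ is simple and connected,
with $n\ge2$ and positive weights $w(e)$. Let $W$ be the total weight and
$\lambda\le W$ the weight of a minimum cut. In a rooted tree, $D(v)$ is the set
of descendants of $v$, including $v$. We number the vertices in preorder, which
makes each $D(v)$ an interval. We write $[\,\cdot\,]$ for the indicator of a
statement.

\myparagraph{Standard primitives}
We use the following deterministic algorithms. On an input of size $N$, each has
depth $O(\log N)$.
\begin{itemize}\setlength\itemsep{0em}
\item Prefix sums, minima, and order-preserving filtering of an array take
$O(N)$ work, and sorting takes $O(N\log N)$ work~\cite{JaJa92}.
\item Rooting a tree and finding its preorder numbers and subtree sizes take
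$O(N\log N)$ work~\cite{JaJa92}. So does preprocessing it for constant-time
lowest common ancestor (LCA) queries~\cite{SV88}.
\item A minimum spanning tree (MST) of a connected graph with $N$ edges takes
$O(N\log N)$ work~\cite{CHL01}.
\end{itemize}
Any MST algorithm with this work and $O(\log^2 N)$ depth would be enough for the
original depth bound of $O(\log^3 n)$.

\section{Batched Minimization on Trees}\label{sec:batch}

This section solves the problem to which the search will be reduced.

\begin{definition}[The subtree pair problem]
The input is a rooted tree on a set $V$ of $n$ vertices, costs
$c(v)\in\mathbb{R}\cup\{\infty\}$, and a list $P$ of $N$ \emph{points}
$(a,b,\omega)$, where $a,b\in V$ and the weight $\omega$ may have either sign.
Let
\[
M(u,v)=\sum_{(a,b,\omega)\in P}\omega\,[a\in D(u)]\,[b\in D(v)].
\]
The task is to find, for every $u\in V$, the value
$\mu(u)=\min_v\,\bigl(c(v)+M(u,v)\bigr)$ and a vertex $v$ attaining it.
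\end{definition}

\begin{theorem}\label{thm:batch}
The subtree pair problem can be solved deterministically in
$O((n+N)\log(n+N))$ work and $O(\log^2(n+N))$ depth.
\end{theorem}

\noindent We first give a recursion of logarithmic height that computes one
value $\mu(u)$. We then run it for all $u$ at once, doing repeated subproblems
only once.

We may assume that every non-leaf has exactly two children. To arrange this,
give each only child a dummy sibling, and hang the children of a vertex with
$d>2$ children from a chain of $d-2$ dummies. Dummies have infinite cost and
occur in no point. This at most doubles $n$ and preserves ancestry among the
original vertices.

\subsection{A balanced decomposition}

For $z\in D(y)$, the \emph{piece} $K=\langle y,z\rangle$ is $D(y)$ with the
proper descendants of $z$ removed. Its \emph{spine} is the path from $y$ to $z$.
The rest of $K$ consists of \emph{side subtrees}, one hanging from each spine
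vertex other than $z$.

Let $\leaf(v)$ be the last descendant, in preorder, of the middle element of the
interval $D(v)$. It is a leaf, so the piece $\langle v,\leaf(v)\rangle$ is all
of $D(v)$. The side subtrees of this piece are subintervals of $D(v)$ that miss
the middle element, so each has at most $|D(v)|/2$ vertices.

To split a piece $K=\langle y,z\rangle$ with $y\ne z$, take the lowest spine
vertex $p$ with
\[
|D(p)|\ \ge\ \tfrac12\bigl(|D(y)|+|D(z)|\bigr).
\]
The vertex $y$ satisfies this inequality and $z$ does not. Hence $p$ exists, and
it has a child $s$ on the spine and a child $h$ off it. Then $K$ is the disjoint
union of
\[
K_1=\langle y,p\rangle,\qquad K_2=\langle s,z\rangle,\qquad
K_3=\langle h,\leaf(h)\rangle .
\]
We start from $V=\langle r,\leaf(r)\rangle$, where $r$ is the root, and split
until all pieces are single vertices. This creates $O(n)$ pieces.

\begin{lemma}\label{lem:height}
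The decomposition has $O(\log n)$ levels, and it can be built in $O(n\log n)$
work and $O(\log^2 n)$ depth.
\end{lemma}

\begin{proof}
Consider two quantities: $|K|-1=|D(y)|-|D(z)|$, and the size of the largest side
subtree of $K$ (zero if there is none). Neither increases from $K$ to any of its
parts. The first at least halves in $K_1$ and in $K_2$, by the choice of $p$.
The second at least halves in $K_3$, because $D(h)$ is a side subtree of $K$.
Their product is at most $n^2$ initially and at least $1$ for every piece that
is split, which bounds the number of levels.

A piece is a union of at most two intervals, and its vertex $v$ is on the spine
exactly when $z\in D(v)$. So $p$ is found in $O(|K|)$ work and $O(\log n)$
depth. The pieces on one level are disjoint, and the bounds follow.
\end{proof}

Given a set $R$ of points and a set $A$ of vertices, let $R(A)$ be the total
weight of the points $(a,b,\omega)\in R$ with $b\in A$. The \emph{summary} of
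$R$ on a piece $K$ is the triple $(\sigma,\alpha,\beta)$ defined as follows.
First, $\sigma=R(K)$. Next, $\alpha$ and $\beta$ are the minima of
\[
c(v)+R\bigl(D(v)\cap K\bigr)
\]
over the spine vertices $v$ of $K$ and over its other vertices, respectively. An
empty minimum is $\infty$. If $R$ is the set of points with $a\in D(u)$, its
summary on $V$ gives $\mu(u)=\min(\alpha,\beta)$.

On a single vertex $v$, the summary is $(\sigma,\,c(v)+\sigma,\,\infty)$. On a
larger piece, it is obtained from the summaries $(\sigma_i,\alpha_i,\beta_i)$ on
the parts $K_i$ by
\begin{equation}\label{eq:combine}
\sigma=\sigma_1+\sigma_2+\sigma_3,\qquad
\alpha=\min(\alpha_1+\sigma_2+\sigma_3,\ \alpha_2),\qquad
\beta=\min(\beta_1,\beta_2,\alpha_3,\beta_3).
\end{equation}
Indeed, the spine of $K$ is the union of the spines of $K_1$ and $K_2$. A spine
vertex of $K_1$ has all of $K_2$ and $K_3$ among its descendants, and for any
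other $v\in K$ the set $D(v)\cap K$ lies within the part containing $v$. With
each minimum we store a vertex that attains it.

\subsection{Evaluating all vertices together}

Sort $P$ by first coordinate, and let $P_K$ be the subsequence of points with
$b\in K$. Only these points affect a summary on $K$. Those of them with
$a\in D(u)$ form a \emph{range}, that is, a contiguous part of $P_K$, which we
store as two indices. Algorithm~\ref{alg:eval} takes a list $L$ of ranges of
$P_K$ and returns their summaries on $K$. We call it with $K=V$ and with the
ranges of all vertices $u$, found by binary search and listed in preorder.

\begin{algorithm}[ht]
\caption{Summaries of a list of ranges.}\label{alg:eval}
\begin{algorithmic}[1]
\Procedure{Evaluate}{$K,P_K,L$}
  \State $L'\gets L$ without its empty ranges
  \State delete from $L'$ each range equal to its predecessor, then append one
         empty range
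  \If{$K$ is a single vertex}
    \State compute the summary of each range of $L'$ from its total weight
  \Else
    \For{$i=1,2,3$ \textbf{in parallel}}
      \State $L_i\gets$ the list of the ranges $R\cap P_{K_i}$, for $R$ in $L'$
      \State \Call{Evaluate}{$K_i,P_{K_i},L_i$}
    \EndFor
    \State combine the three results for each range of $L'$ by
           \eqref{eq:combine}
  \EndIf
  \State \Return for each range of $L$, the summary of its representative in $L'$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Outside its recursive calls, the procedure needs only a constant number of
prefix sums. They perform the two deletions and locate each range's
representative. They give the total weight of each range. They also extract
$P_{K_i}$ and count its points before each position of $P_K$, which converts the
indices of $R$ into those of $R\cap P_{K_i}$. A call therefore takes
$O(1+|P_K|+|L|)$ work and $O(\log(n+N))$ depth. The key fact is that the lists
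shrink along with the pieces.

\begin{lemma}\label{lem:dedup}
In every call, $|L'|\le 2|P_K|+1$.
\end{lemma}

\begin{proof}
Every list that arises has the following property: if a nonempty range $R$
precedes a nonempty range $R'$, then $R'$ is contained in $R$ or lies entirely
to its right. The initial list inherits this from the intervals $D(u)$ in
preorder. It survives deleting entries, appending an empty range, and
intersecting all ranges with a subsequence.

Suppose that nonempty ranges appear in the order $R,R',R$. If either of $R$ and
$R'$ lay to the right of the other, one of the two consecutive pairs would
violate the property. So $R'\subseteq R$ and $R\subseteq R'$. Thus equal ranges
are adjacent once the empty ones are gone, and the nonempty ranges of $L'$ are
distinct. Any two of them are nested or disjoint, and such a family of subsets
of $P_K$ has at most $2|P_K|$ members.
\end{proof}

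\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Correctness follows from \eqref{eq:combine} by induction on the pieces. Charge
the $O(|L|)$ term of each recursive call to its caller. By
Lemma~\ref{lem:dedup}, the call on $K$ then costs $O(1+|P_K|)$, apart from an
extra $O(n)$ in the initial call. On each level the arrays $P_K$ are disjoint.
By Lemma~\ref{lem:height}, the recursion takes $O(n+N\log n)$ work and
$O(\log n\log(n+N))$ depth. Sorting, the binary searches, and building the
decomposition are within the stated bounds.
\end{proof}

\section{Growing the Tree Packing}\label{sec:packing}

We analyze a sequential random process, show that its outcome is given by $k$
MST computations, and then check that few random bits are needed. Throughout,
$k=\lceil 40(\gamma+1)\ln n\rceil$.

\subsection{Random greedy forests}

Start with $k$ empty forests $F_1,\dots,F_k$ on $V$. Repeatedly draw an edge of
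$G$, independently of earlier draws, choosing $e$ with probability $w(e)/W$. Put
the drawn copy into the first forest in which it closes no cycle, and discard it
if there is none.

\begin{lemma}\label{lem:forests}
Fix a minimum cut. With probability at least $1-5n\exp(-k/40)$, all the forests
become spanning trees and the cut $2$-respects one of them.
\end{lemma}

\begin{proof}
We show that after $\tau=\lceil 5kW/(2\lambda)\rceil$ draws, the forests are
likely to be complete while fewer than $3k$ draws have crossed the cut.

Let $S_i(t)$ be the total number of edges that $F_1,\dots,F_i$ lack from being
spanning trees after $t$ draws, with $S_0(t)=0$. Condition on the first $t$
draws. The forest $F_i$ has $d+1$ components, where $d=S_i(t)-S_{i-1}(t)$. If
$d\ge1$, each component is a cut, so the edges between components weigh at least
$(d+1)\lambda/2$ in total. Hence the next draw joins two components of $F_i$
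with probability at least $\rho d$, where $\rho=\lambda/(2W)\le1/2$. This is
also true for $d=0$. Such a draw is taken by $F_i$ or by an earlier forest, and
in both cases $S_i$ drops by one. Since $S_i$ never increases,
\begin{equation}\label{eq:drift}
\E S_i(t+1)\ \le\ (1-\rho)\,\E S_i(t)+\rho\,\E S_{i-1}(t)
\qquad(1\le i\le k).
\end{equation}
By induction on $t$, it follows that
\[
\E S_i(t)\ \le\ 4n\,(5/4)^i\,(1-\rho/5)^t\qquad(0\le i\le k).
\]
The base case is $i(n-1)\le4n(5/4)^i$, and the step is \eqref{eq:drift} together
with $(1-\rho)+\frac45\rho=1-\rho/5$. Now $\rho\tau\ge5k/4$ and
$0.22<\ln(5/4)<0.225$, so Markov's inequality gives
\[
\Pr[S_k(\tau)\ge1]\ \le\ 4n\,(5/4)^k\exp(-k/4)\ \le\ 4n\exp(-k/40).
\]

Let $Z$ count the draws among the first $\tau$ that cross the fixed cut. Each
does so independently with probability $\lambda/W$, so
$\E(5/4)^Z=(1+\lambda/(4W))^\tau\le\exp(5k/8+1/4)$. By Markov's inequality
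again,
\[
\Pr[Z\ge3k]\ \le\ (5/4)^{-3k}\exp(5k/8+1/4)\ \le\ 2\exp(-k/40).
\]
Suppose that neither event occurs. Each draw enters at most one forest, so we
have $k$ spanning trees with fewer than $3k$ crossing edges among them. One of
them has at most two.
\end{proof}

\subsection{A parallel implementation}

The number of draws may be huge, but we do not need to make them one at a time.
Algorithm~\ref{alg:pack} assigns arrival times to the copies of each edge and
builds one whole tree per round.

\begin{algorithm}[ht]
\caption{Generating the trees.}\label{alg:pack}
\begin{algorithmic}[1]
\For{each edge $e$ and each $j=1,\dots,k$ \textbf{in parallel}}
  \State draw an independent exponential variable $X_{e,j}$ with mean $1$
\EndFor
\State $\key(e,j)\gets(X_{e,1}+\dots+X_{e,j})/w(e)$ for all $e,j$
\State $j_e\gets1$ for all $e$
\For{$i=1,\dots,k$}
  \State $T_i\gets$ the MST of $G$ with edge lengths $\key(e,j_e)$
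  \State $j_e\gets j_e+1$ for all $e\in T_i$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:kruskal}
The trees $T_1,\dots,T_k$ have the same joint distribution as the final forests
$F_1,\dots,F_k$.
\end{lemma}

\begin{proof}
Extend the variables $X_{e,j}$ to all $j\ge1$, and let the $j$th copy of $e$
arrive at time $\key(e,j)$. The arrivals of the edges are independent Poisson
processes with rates $w(e)$. Almost surely all times are distinct, and by the
superposition property of Poisson processes, the copies in order of arrival are
independent draws with probabilities $w(e)/W$. Run the forest process on these
draws.

The forest $F_i$ is offered, in order of arrival, exactly the copies not taken
by $F_1,\dots,F_{i-1}$, and it takes those that close no cycle. This is
Kruskal's algorithm. Among the offered copies of $e$ it can take only the first,
since after that one the endpoints of $e$ are connected. By induction on $i$,
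the earlier forests have taken exactly the first $j_e-1$ copies of $e$, where
$j_e$ is the counter at the start of round $i$. So the first offered copy
arrives at time $\key(e,j_e)$, and $F_i$ ends up equal to $T_i$.
\end{proof}

\begin{lemma}\label{lem:bits}
In $O(m\log^2 n)$ work and $O(\log n)$ depth, one can generate approximate keys
that, with probability at least $1-n^{-\gamma}$, compare for every two distinct
edges just as the exact keys do.
\end{lemma}

\begin{proof}
Let $\kappa=\lceil\log_2(9m^2k^3n^\gamma)\rceil=O(\log n)$. Write each
exponential variable as $-\ln U$ with $U$ uniform in $(0,1)$. Draw only the
first $2\kappa$ bits of $U$, and round up to a multiple $\tilde U$ of
$2^{-2\kappa}$. This changes the logarithm by at most $2^{-\kappa}$ unless
$U<2^{-\kappa}$, an event of probability $2^{-\kappa}$. Write
$\tilde U=2^{-q}(1-y)$ with integer $0\le q\le2\kappa$ and $0\le y\le1/2$. Then
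\[
-\ln\tilde U=\sum_{i\ge1}\frac{q\,2^{-i}+y^i}{i},
\]
and summing $O(\kappa)$ terms in $O(\kappa)$-bit arithmetic gives this value to
within $2^{-\kappa}$. Each of the $mk$ variables thus costs $O(\log n)$
operations. If no $U$ is below $2^{-\kappa}$, every sum
$\Gamma_{e,j}=X_{e,1}+\dots+X_{e,j}$ is known to within
$\varepsilon=2k\,2^{-\kappa}$. We compare the approximate keys exactly, by
cross-multiplying, and break ties by edge index.

For $e\ne f$ with $w(e)\le w(f)$, the order of $\key(e,j)$ and $\key(f,j')$ is
given by the sign of $\Gamma_{e,j}-\frac{w(e)}{w(f)}\Gamma_{f,j'}$. The
approximation changes this quantity by at most $2\varepsilon$. Condition on all
variables except $X_{e,1}$, whose density is at most $1$. The quantity then lies
in $[-2\varepsilon,2\varepsilon]$ with probability at most $4\varepsilon$. The
total failure probability is at most
$mk\,2^{-\kappa}+4\varepsilon(mk)^2\le9m^2k^3\,2^{-\kappa}\le n^{-\gamma}$.
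\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Run Algorithm~\ref{alg:pack} with the approximate keys. An MST depends only on
the order of the edge lengths, so by Lemmas~\ref{lem:forests},
\ref{lem:kruskal}, and~\ref{lem:bits} the failure probability is at most
$5n\exp(-k/40)+n^{-\gamma}\le6n^{-\gamma}$. After the keys are generated, each
of the $k$ rounds takes $O(m\log n)$ work and $O(\log n)$ depth.
\end{proof}

\section{Searching the $2$-respecting Cuts}\label{sec:respect}

Root the given spanning tree $T$ at a vertex $r$. For $u\ne r$, let $e_u$ be the
edge from $u$ to its parent, and let $c(u)$ be the weight of the cut $D(u)$. Set
$c(r)=\infty$. Up to complementation, a cut is determined by the tree edges that
cross it. The $2$-respecting cuts are therefore the sets $D(u)$, crossed by
$e_u$ alone, and the symmetric differences $D(u)\mathbin{\triangle}D(v)$,
crossed by $e_u$ and $e_v$. Here $u$ and $v$ are distinct non-root vertices.

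For an edge $e=xy$ of $G$ whose endpoints have LCA $\ell$ in $T$, define
\begin{equation}\label{eq:chi}
\chi_e(u)=[x\in D(u)]+[y\in D(u)]-2\,[\ell\in D(u)].
\end{equation}
Since $\ell\in D(u)$ exactly when both endpoints are in $D(u)$, this is the
indicator that $e$ crosses $D(u)$. In particular, $c(u)=\sum_e w(e)\chi_e(u)$
for $u\ne r$. To compute these values, place $w(e)$ at $x$ and at $y$ and
$-2w(e)$ at $\ell$, sort the $3m$ entries in preorder, and sum over each
interval $D(u)$ by prefix sums. Now let
\begin{equation}\label{eq:M}
M(u,v)=-2\sum_{e\in E}w(e)\,\chi_e(u)\,\chi_e(v)
       +\sum_{t\ne r}c(t)\,\chi_{e_t}(u)\,\chi_{e_t}(v).
\end{equation}

\begin{lemma}\label{lem:identity}
For $u,v\ne r$, the quantity $c(u)+c(v)+M(u,v)$ is the weight of
$D(u)\mathbin{\triangle}D(v)$ if $u\ne v$, and the weight of $D(u)$ if $u=v$.
\end{lemma}

\begin{proof}
We have $\chi_{e_t}(u)=[u=t]$, so the second sum in \eqref{eq:M} is
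$c(u)\,[u=v]$. For $u=v$, the quantity is $2c(u)-2c(u)+c(u)=c(u)$. For $u\ne v$,
an edge $e$ contributes
$w(e)\bigl(\chi_e(u)+\chi_e(v)-2\chi_e(u)\chi_e(v)\bigr)$. This is $w(e)$ if $e$
crosses exactly one of $D(u)$ and $D(v)$, that is, if it crosses their symmetric
difference, and it is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:respect}]
By \eqref{eq:chi}, each summand in \eqref{eq:M} expands into nine terms of the
form $\omega\,[a\in D(u)]\,[b\in D(v)]$. Thus $c$ and $M$ form an instance of
the subtree pair problem with $9(m+n-1)$ points, which we construct in
$O(m\log n)$ work and $O(\log n)$ depth. Theorem~\ref{thm:batch} solves it in
$O(m\log n)$ work and $O(\log^2 n)$ depth. By Lemma~\ref{lem:identity}, the
least weight of a $2$-respecting cut is $\min_{u\ne r}\,(c(u)+\mu(u))$. A
minimizing $u$ and the vertex $v$ attaining $\mu(u)$ identify the cut.
\end{proof}

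\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generate the trees of Theorem~\ref{thm:packing}, apply
Theorem~\ref{thm:respect} to all of them in parallel, and return the lightest
cut found. The output is always a cut, and it is a minimum cut whenever some
minimum cut $2$-respects one of the trees. Both steps take $O(m\log^2 n)$ work
and $O(\log^2 n)$ depth.
\end{proof}

\section{Conclusion}

A minimum cut can be found in $O(m\log^2 n)$ work and $O(\log^2 n)$ depth by
$O(\log n)$ MST computations, each followed by one recursion on arrays. The only
property of $\lambda$ needed to grow the trees is that every component of an
incomplete forest has boundary weight at least $\lambda$. We leave open whether
the faster sequential bounds of~\cite{GH26} can be reached in polylogarithmic
depth on sparse graphs.

{\footnotesize
\begin{thebibliography}{99}\setlength\itemsep{0em}

\bibitem{AB21} D.~Anderson and G.~E. Blelloch.
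Parallel minimum cuts in $O(m\log^2 n)$ work and low depth.
In \emph{SPAA}, 2021. arXiv:2102.05301.

\bibitem{BLS20} N.~Bhardwaj, A.~Molina Lovett, and B.~Sandlund.
A simple algorithm for minimum cuts in near-linear time.
In \emph{SWAT}, 2020. arXiv:1908.11829.

\bibitem{Brent74} R.~P. Brent.
The parallel evaluation of general arithmetic expressions.
\emph{J. ACM}, 21(2), 1974.

\bibitem{Chazelle88} B.~Chazelle.
A functional approach to data structures and its use in multidimensional
searching. \emph{SIAM J. Comput.}, 17(3), 1988.

\bibitem{CHL01} K.~W. Chong, Y.~Han, and T.~W. Lam.
Concurrent threads and optimal parallel minimum spanning trees algorithm.
\emph{J. ACM}, 48(2), 2001.

\bibitem{GMW20} P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Minimum cut in $O(m\log^2 n)$ time.
In \emph{ICALP}, 2020. arXiv:1911.01145.

\bibitem{GG18} B.~Geissmann and L.~Gianinazzi.
Parallel minimum cuts in near-linear work and low depth.
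In \emph{SPAA}, 2018. arXiv:1807.09524.

\bibitem{GH26} I.~Gholami and M.~Hajiaghayi.
Linear minimum cut and near-linear single-source shortest paths.
arXiv:2611.34911, 2026. Another version is titled \emph{Linear single-source
shortest path and minimum cut, almost}.

\bibitem{JaJa92} J.~J\'aJ\'a.
\emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.

\bibitem{JS19} S.~Janson and G.~B. Sorkin.
Successive minimum spanning trees. arXiv:1906.01533, 2019.

\bibitem{Karger98} D.~R. Karger.
Random sampling and greedy sparsification for matroid optimization problems.
\emph{Math. Programming}, 82:41--81, 1998.

\bibitem{Karger00} D.~R. Karger.
Minimum cuts in near-linear time. \emph{J. ACM}, 47(1):46--76, 2000.

\bibitem{KS96} D.~R. Karger and C.~Stein.
A new approach to the minimum cut problem. \emph{J. ACM}, 43(4), 1996.

\bibitem{LMN21} A.~L\'opez-Mart\'inez, S.~Mukhopadhyay, and D.~Nanongkai.
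Work-optimal parallel minimum cuts for non-sparse graphs.
In \emph{SPAA}, 2021. arXiv:2102.06565.

\bibitem{MR85} G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application. In \emph{FOCS}, 1985.

\bibitem{NI92} H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of
a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem{SV88} B.~Schieber and U.~Vishkin.
On finding lowest common ancestors: simplification and parallelization.
\emph{SIAM J. Comput.}, 17(6), 1988.

\bibitem{TK00} M.~Thorup and D.~R. Karger.
Dynamic graph algorithms with applications. In \emph{SWAT}, 2000.

\end{thebibliography}
}
\end{document}
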